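\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\un}{\mathbf{e}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Frobenius manifolds and Slodowy slices]{Algebraic Frobenius manifolds from gradients on subregular Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, finite dimensional proof of Dinar's theorem that a certain subvariety of the subregular Slodowy slice is an algebraic Frobenius manifold, for Lie algebras of type $D_4$, $E_6$, $E_7$ and $E_8$. The theorem was also stated for $D_r$ with $r\geq 6$ even. We prove that in those cases the asserted structure does not exist.
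\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \textbf{Frobenius manifold} carries a flat metric and a compatible commutative associative product of tangent vectors, with a flat unity \cite{DuRev}. In flat coordinates $s^1,\ldots,s^r$ the product is given by the third derivatives of a potential $\FF$, which solves the WDVV equations. We consider potentials such that
\begin{equation}\label{quasi}
E\,\FF=(3-d)\,\FF,\qquad E=\sum_i d_i s^i\partial_{s^i}.
\end{equation}
The $d_i$ are the \textbf{degrees} and $d$ is the \textbf{charge}. The manifold is \textbf{algebraic} when $\FF$ is an algebraic function of the $s^i$. A conjecture of Dubrovin relates the irreducible semisimple algebraic ones with positive degrees to quasi-Coxeter conjugacy classes in finite Coxeter groups (see \cite{Din21}).

The Coxeter classes give the polynomial structures on orbit spaces, due to Saito and Dubrovin \cite{Saito,DCG}. Pavlyk found an example for the class $D_4(a_1)$ \cite{Pav}. Dinar \cite{Din11} gave a construction from subregular nilpotent elements, which is the subject of this paper, and later a construction for all regular cuspidal classes \cite{Din21}. These are the two general proofs known to us. Both use the Drinfeld--Sokolov and Dirac reductions of local Poisson brackets on loop spaces, the Dubrovin--Novikov theorem, and normalized bases of an opposite Cartan subalgebra. Explicit potentials are computed in \cite{DinSek,Sek}. Feigin, Valeri and Wright \cite{FVW} found by computation, in dimension at most four, that such manifolds are finite covers of orbit spaces.

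To state the results, let $\g$ be a complex simple Lie algebra of type $D_r$, $r$ even, or $E_r$. Take an $sl_2$-triple $\{e,h,f\}$ with $e$ subregular, and let $Q=e+\g^f$ be the \textbf{Slodowy slice}. Let $\chi^0,\ldots,\chi^{r-1}$ be homogeneous generators of the invariant polynomials on $\g$, where $\chi^0$ has the highest degree $\nu$, the Coxeter number. The functions $t^i=\chi^i|_Q$, $1\le i\le r-1$, extend to homogeneous coordinates $t^1,\ldots,t^{r+2}$ on $Q$. We write
\[
u=t^{r-1},\quad (x,y,z)=(t^r,t^{r+1},t^{r+2}),\quad F=\chi^0|_Q,
\]
and put $\deg t^a=\eta_a+1$ and $m=\kappa+1=\deg u$. The degrees, ordered as in \cite{Din11}, are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\g$ & $\nu$ & $m$ & $t^1,\ldots,t^{r-1}$ & $x,y,z$\\\hline
$D_r$ & $2r-2$ & $2r-4$ & $2,4,\ldots,r;\ r,r+2,\ldots,2r-4$ & $r-2,\ 2,\ r-1$\\
$E_6$ & $12$ & $9$ & $2,5,6,8,9$ & $3,4,6$\\
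$E_7$ & $18$ & $14$ & $2,6,8,10,12,14$ & $4,6,9$\\
$E_8$ & $30$ & $24$ & $2,8,12,14,18,20,24$ & $6,10,15$\\\hline
\end{tabular}
\end{center}
In type $D_4$ some degrees coincide, and the coordinates are normalized as in Section \ref{coords}. With subscripts denoting partial derivatives, define
\begin{equation}
N=\{q\in Q:\ F_y=F_z=0\}.
\end{equation}

The main theorem of \cite{Din11} says that $N$ has a natural algebraic Frobenius structure, of charge $\frac{\kappa-1}{\kappa+1}$ and degrees $\frac{\eta_i+1}{\kappa+1}$, $1\le i\le r$. The structure meant is a specific one. Its unity is $\partial/\partial t^{r-1}$ in the local coordinates $t^1,\ldots,t^r$ of $N$. Its intersection form is the metric $g_2$ which the classical $W$-algebra of $e$ induces on $N$; we define it directly from the $sl_2$-triple in \eqref{gram}. We prove this theorem in the following form.

\begin{thm}\label{main}
Let $\g$ be of type $D_4$, $E_6$, $E_7$ or $E_8$. Then $(t^1,\ldots,t^r):N\to\C^r$ is a double cover. Its unramified locus $N^\circ$ has a Frobenius structure with unity $\partial/\partial t^{r-1}$, intersection form $g_2$, charge $\frac{\kappa-1}{\kappa+1}$ and degrees $\frac{\eta_i+1}{\kappa+1}$, $1\le i\le r$. The potential is a polynomial function on $N$. As a function of the flat coordinates it is algebraic and not rational.
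\end{thm}

The remaining cases of the statement in \cite{Din11} cannot be proved, because they are false.

\begin{thm}\label{false}
Let $\g$ be of type $D_r$ with $r\geq6$ even. No nonempty open subset of $N$ on which $t^1,\ldots,t^r$ are coordinates has a Frobenius structure with unity $\partial/\partial t^{r-1}$ and intersection form $g_2$.
\end{thm}

The later paper \cite{Din21} does not claim these cases, but we have not seen their failure proved.

The proof of Theorem \ref{main} rests on two general theorems: that of Brieskorn and Slodowy on $Q$, and that of Dubrovin on flat pencils. It uses no loop spaces and no result of \cite{Din11,Din21}. The steps are these.
\begin{enumerate}
\item We lift each $dt^i$ to a polynomial map $\xi^i:Q\to\g$. The metric $g_2$ is the Gram matrix of $\xi^1,\ldots,\xi^r$.
\item The equations of $N$ force these vectors to commute with the point $q\in N$. So $g_2$ is the constant metric of a Cartan subalgebra, written in other coordinates.
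\item For degree reasons $g_2$ and its Christoffel symbols are linear in $u$, and $\det\partial_ug_2$ is a constant. This constant is nonzero because one explicit surface is smooth.
\item Translation in $u$ gives a flat pencil, and Dubrovin's theorem applies.
\end{enumerate}

The degree count and the translation argument are those of Saito and Dubrovin \cite{Saito,DCG}. The lift in step (1) is Dirac's. Its polynomiality is known \cite{CR,DSV}, and a similar finite geometric series is used in \cite{DKV}. The idea that nondegeneracy comes from one regular semisimple element of $Q$ is Dinar's \cite{Din11}. What we add is step (2), which replaces the Poisson theory and reduces nondegeneracy to the determinant identity \eqref{det}.

\section{Preliminaries}

We recall what we need from \cite{DFP}. Repeated indices are summed in this section. A \textbf{contravariant metric} is a symmetric tensor $g^{ij}$ that is invertible on a dense open set. Its Christoffel symbols are determined by
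\begin{equation}\label{LC}
\Gamma^{ij}_k+\Gamma^{ji}_k=\partial_kg^{ij},\qquad g^{ia}\Gamma^{jk}_a=g^{ja}\Gamma^{ik}_a,
\end{equation}
and it is flat if and only if
\begin{equation}\label{curv}
g^{ia}(\partial_a\Gamma^{jk}_l-\partial_l\Gamma^{jk}_a)+\Gamma^{ij}_a\Gamma^{ak}_l-\Gamma^{ik}_a\Gamma^{aj}_l=0.
\end{equation}
Two flat metrics $g_1,g_2$ with symbols $\Gamma_1,\Gamma_2$ form a \textbf{flat pencil} if, for all $\lambda$, $g_2+\lambda g_1$ is a flat metric with symbols $\Gamma_2+\lambda\Gamma_1$.

The \textbf{intersection form} of a Frobenius manifold is $g_2(\omega,\omega')=(\omega\cdot\omega')(E)$. In flat coordinates, after its indices are lowered by the flat metric $g_1$, its entries are $E(\partial_a\partial_b\FF)$. The unity $\un$ always satisfies $\Lie_\un g_2=g_1$ and $\Lie_\un g_1=0$ \cite[Theorem 1.1]{DFP}.

\begin{thm}[Dubrovin {\cite[Theorem 2.1]{DFP}}]\label{dub}
Let $g_1,g_2$ be a flat pencil on $M$, with $g_1$ everywhere invertible and with Levi-Civita connection $\nabla_1$. Suppose that, for a function $\tau$ and a number $d$, the vector fields $E=g_2(d\tau,\cdot)$ and $\un=g_1(d\tau,\cdot)$ satisfy
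\begin{equation}\label{hyp}
[\un,E]=\un,\quad \Lie_Eg_2=(d-1)g_2,\quad \Lie_\un g_2=g_1,\quad \Lie_\un g_1=0,
\end{equation}
and that $\frac{d-1}{2}+\nabla_1E$ is invertible. Then $M$ has a Frobenius structure of charge $d$ with flat metric $g_1$, unity $\un$, Euler field $E$ and intersection form $g_2$.
\end{thm}

In this theorem the potential is defined locally, and $E\FF-(3-d)\FF$ is a polynomial of degree at most two in the flat coordinates.

\section{Subregular nilpotent elements}

\subsection{Slodowy coordinates}\label{coords}

Let $\bil{\cdot}{\cdot}$ be the invariant form on $\g$ with $\bil ef=1$, and take $\chi^1(q)=\frac12\bil qq$. The eigenvalues of $\ad h$ are even, so $\sigma_\rho=\rho^{-\ad h/2}$ is an automorphism of $\g$ for $\rho\in\C^*$. Degrees on $Q$ refer to the action $\rho\cdot q=\rho\,\sigma_\rho(q)$, which fixes $e$. Restriction to $Q$ preserves the degrees of invariant polynomials.

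Let $\nabla\psi$ denote the gradient of a polynomial $\psi$ on $\g$, and put $\chi=(\chi^0,\ldots,\chi^{r-1})$. The \textbf{discriminant} is the polynomial $\Delta$ defined by
\[
\Delta\circ\chi=\det\big(\bil{\nabla\chi^i}{\nabla\chi^j}\big)_{0\le i,j\le r-1}.
\]
On a Cartan subalgebra this is a nonzero multiple of the product of all roots. So it has degree $r\nu$, and $\Delta(\chi(q))\neq0$ exactly when $q$ is regular semisimple.

\begin{thm}[Brieskorn, Slodowy {\cite{Bri}, \cite[\S\S6.5, 7.4, 8.3, 8.7]{Slo}}]\label{BS}
\leavevmode
\begin{enumerate}
\item[(a)] The functions $t^1,\ldots,t^{r-1}$ extend to homogeneous polynomial coordinates on $Q$, centred at $e$, with the degrees in the table.
\item[(b)] The polynomial $\varphi(x,y,z)=F|_{t^1=\cdots=t^{r-1}=0}$ has an isolated critical point, and $\chi|_Q$ is a semiuniversal deformation of $\{\varphi=0\}$. That is, $1$ and the restrictions of $F_{t^1},\ldots,F_{t^{r-1}}$ to $t^1=\cdots=t^{r-1}=0$ form a basis of $\C[x,y,z]/(\varphi_x,\varphi_y,\varphi_z)$.
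\item[(c)] The fibre of $\chi|_Q$ over a point is singular if and only if $\Delta$ vanishes at that point.
\end{enumerate}
\end{thm}

In type $D_4$ we have $\deg x=\deg y$ and $\deg t^2=\deg u$. We normalize the coordinates so that
\begin{equation}\label{norm}
y^3\text{ occurs in }F\quad\text{and}\quad uy\text{ does not}.
\end{equation}
A generic linear change of $x,y$ gives the first condition, and a linear change of $\chi^2,\chi^3$ then gives the second. The coordinates chosen for $D_4$ in \cite[\S6.1]{Din11} satisfy \eqref{norm}.

\subsection{The space $N$}

In types $D_4$ and $E_r$ the table shows that
\begin{equation}\label{num}
\deg x=\nu-m,\quad \deg y=\frac\nu3,\quad \deg z=\frac\nu2,\quad 2\sum_{i=1}^r\eta_i=rm.
\end{equation}

\begin{lem}\label{shape}
Let $\g$ be of type $D_4$ or $E_r$.
\begin{enumerate}
\item[(a)] We have $\varphi(0,y,z)=\alpha y^3+\beta z^2$ and $F_u=cx+(\text{a polynomial in }t^1)$, with $\alpha\beta c\neq0$. In particular, the equations of $N$ do not involve $u$.
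\item[(b)] $N$ is smooth and irreducible, and $(t^1,\ldots,t^r):N\to\C^r$ is a double cover. The function $F$ takes different values at the two points over a generic point.
\item[(c)] Let $q_0$ be the point with $u=1$ and all other coordinates zero. Then $q_0\in N$ and $\Delta(\chi(q_0))\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The two expressions have the stated form by degree and \eqref{norm}, and $c\ne0$ by Theorem \ref{BS}(b). By degree, $\varphi_x$ and $\varphi_y$ vanish on the $z$-axis, and in type $E_r$ both $\varphi_x$ and $\varphi_z$ vanish on the $y$-axis. The critical point of $\varphi$ is isolated, so $\beta\neq0$, and $\alpha\neq 0$ in type $E_r$. In type $D_4$, $\alpha\neq0$ by \eqref{norm}.

(b) The only monomials in $y,z$ that can occur in $F$ are $1$, $y$, $y^2$, $y^3$, $z$, $yz$ and $z^2$. So $F_z=0$ expresses $z$ as a polynomial in the other coordinates. Substituting it in $F$ gives a cubic $\Phi(y)=\alpha y^3+\cdots$ over $\C[t^1,\ldots,t^r]$. Then $N=\{\Phi'(y)=0\}$ and $F|_N=\Phi$.

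There is $k\le r-2$ with $\deg t^k=2\nu/3=\deg\Phi'$. By Theorem \ref{BS}(b), the restriction of $F_{t^k}$ is a nonzero multiple of $y$ in type $E_r$, and a linear form in $x,y$ not proportional to $x$ in type $D_4$. Hence $\Phi'$ is a nonzero multiple of $t^k$ plus terms free of $t^k$. So $N$ is an affine space, on which $\Phi''\neq0$ generically. The remaining claims hold because $\Phi'$ is quadratic in $y$, and a cubic takes different values at two distinct critical points.

(c) The polynomials $F_y,F_z$ vanish at $e$ and do not involve $u$, so $q_0\in N$. The fibre of $\chi|_Q$ through $q_0$ is the surface $\varphi+cx=0$. At a singular point of it, Euler's identity gives
\[
0=\nu\varphi+(\nu-m)cx=-mcx,
\]
so $x=0$. The $y$- and $z$-derivatives then give $y=z=0$, where the $x$-derivative equals $c\neq0$. Thus the fibre is smooth, and Theorem \ref{BS}(c) applies.
\end{proof}

\section{Dirac reduction}

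\subsection{Gradients on the slice}

In this subsection $\g$ is of any type in the table.

\begin{lem}\label{lift}
There are polynomial maps $\xi^1,\ldots,\xi^{r+2}:Q\to\g$ such that:
\begin{enumerate}
\item[(a)] $\bil{\xi^a(q)}{w}=dt^a_q(w)$ for $w\in\g^f=T_qQ$;
\item[(b)] $\nabla\chi^i=\xi^i$ for $1\le i\le r-1$, and $\nabla\chi^0=\sum_aF_{t^a}\xi^a$, on $Q$;
\item[(c)] the function $\bil{\xi^a}{\xi^b}$ and the $1$-form $\bil{\xi^a}{d\xi^b}$ are homogeneous of degree $\eta_a+\eta_b$.
\end{enumerate}
\end{lem}

\begin{proof}
By $sl_2$-theory each $w\in\g$ is uniquely $\pi w+[e,Lw]$, with $\pi w\in\g^f$ and $Lw\in[f,\g]$. The map $L$ lowers the eigenvalues of $\ad h$ by two, and $\ad(q-e)$ does not raise them when $q\in Q$. So $\ad(q-e)L$ is nilpotent, and
\[
\pi_q=\pi\circ\big(1+\ad(q-e)L\big)^{-1}:\g\to\g^f
\]
is polynomial in $q$. It is the identity on $\g^f$, which $L$ kills. If $w=w'+[q-e,Lw']$, then
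\begin{equation}\label{split}
w=\pi w'+[q,Lw']=\pi_qw+[q,Lw'].
\end{equation}
Define $\xi^a$ by $\bil{\xi^a(q)}{w}=dt^a_q(\pi_qw)$ for all $w\in\g$. Then (a) holds. An invariant $\psi$ has $d\psi_q([q,\g])=0$, so $d\psi_q=d\psi_q\circ\pi_q$ by \eqref{split}. This is (b). Finally $\sigma_\rho L\sigma_\rho^{-1}=\rho L$, whence $\pi_{\rho\cdot q}=\sigma_\rho\pi_q\sigma_\rho^{-1}$ and $\xi^a(\rho\cdot q)=\rho^{\eta_a}\sigma_\rho\xi^a(q)$. Since $\sigma_\rho$ preserves the invariant form, (c) follows.
\end{proof}

For $1\le i,j\le r$ we define
\begin{equation}\label{gram}
g_2^{ij}=\bil{\xi^i}{\xi^j},\qquad \Gamma^{ij}=\bil{\xi^i}{d\xi^j}.
\end{equation}
Where $t^1,\ldots,t^r$ are coordinates on $N$, we regard $g_2^{ij}$ as the components of a tensor and write $\Gamma^{ij}|_N=\sum_k\Gamma^{ij}_kdt^k$.

\begin{rem}
This is the metric of \cite{Din11}. By \eqref{split} and a dimension count, $\ker\pi_q=[q,[f,\g]]$, and $[f,\g]$ is the conormal space of $Q$. So $\xi^a$ is the Dirac lift of $dt^a$. Explicitly, take affine coordinates $z^I$ on $\g$ with $Q=\{z^\alpha=0\}$. Let $P^{IJ}$ be the Lie--Poisson matrix and $P_{\alpha\beta}$ the inverse of its block $P^{\alpha\beta}$. The lift of $dz^i$ is $dz^i-P^{i\beta}P_{\beta\alpha}dz^\alpha$, summed over $\alpha,\beta$. The scalar product of two such lifts is the four-term formula in \cite[\S5]{Din11} for the coefficient of $\delta'$ in the classical $W$-algebra. The metric used there on $N$ is the $r\times r$ block of this tensor in the coordinates $t^a$.
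\end{rem}

\begin{lem}\label{AB}
For $1\le i,j\le r-1$ we have $g_2^{ij}=A^{ij}+B^{ij}F$, where $A^{ij}$ and $B^{ij}$ are polynomials in $t^1,\ldots,t^{r-1}$. Moreover $\partial_u^2A^{ij}=\partial_uB^{ij}=0$, and some $B^{ij}$ is nonzero.
\end{lem}

\begin{proof}
For $0\le i,j\le r-1$ the invariant $\bil{\nabla\chi^i}{\nabla\chi^j}$ has degree less than $2\nu$, so it is at most linear in $\chi^0$. For $i,j\geq1$ its degree is less than $2m$, and $m<\nu$. This proves all but the last claim. If all $B^{ij}$ vanished, $\Delta$ would have degree at most two in $\chi^0$. But the surface $\varphi=1$ is smooth, so $\Delta(1,0,\ldots,0)\neq0$. Hence $\Delta$ contains $(\chi^0)^r$, and $r\geq4$.
\end{proof}

\subsection{Flatness}

From now until Section \ref{typeD}, $\g$ is of type $D_4$ or $E_r$. On $N$, Lemma \ref{lift}(b) becomes
\begin{equation}\label{key}
\nabla\chi^0=F_x\,\xi^r+\sum_{j=1}^{r-1}F_{t^j}\,\xi^j,\qquad \nabla\chi^j=\xi^j\quad(1\le j\le r-1).
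\end{equation}
Taking Gram determinants gives
\begin{equation}\label{det}
\Delta\circ\chi=F_x^2\,\det g_2\quad\text{on }N.
\end{equation}
(Compare the Jacobian formula in \cite[\S2.4]{FVW}.)

\begin{prop}\label{flat}
On $N^\circ$, $g_2$ is a flat metric with Christoffel symbols $\Gamma^{ij}_k$, and $g_2^{1j}=(\eta_j+1)t^j$.
\end{prop}

\begin{proof}
By continuity it suffices to work where $\Delta\circ\chi\neq0$, a dense subset by Lemma \ref{shape}. There $F_x\neq0$ by \eqref{det}. Gradients of invariants at $q$ commute with $q$, so \eqref{key} gives
\[
[\xi^i(q),q]=0,\qquad 1\le i\le r.
\]
The point $q$ is regular semisimple. So locally $q=\Ad_\gamma p$, where $\gamma$ and $p$ are holomorphic maps to the adjoint group and to a fixed Cartan subalgebra $\h$. Then $\xi^i=\Ad_\gamma v^i$ with $v^i\in\h$. With $\theta=\gamma^{-1}d\gamma$,
\[
dq=\Ad_\gamma(dp+[\theta,p]),\qquad d\xi^j=\Ad_\gamma(dv^j+[\theta,v^j]).
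\]
Since $\h$ is orthogonal to $[\g,\h]$, Lemma \ref{lift}(a) and \eqref{gram} give
\[
dt^i=\bil{v^i}{dp},\qquad g_2^{ij}=\bil{v^i}{v^j},\qquad \Gamma^{ij}=\bil{v^i}{dv^j}.
\]
The first equation says that $p$ is a local chart and that $v^i$ is the gradient of $t^i$ for the constant metric of $\h$. The second says that $g_2$ is this constant metric. The third gives \eqref{LC}, because $\sum_ag_2^{ia}\Gamma^{jk}_a$ is the Hessian of $t^k$ evaluated on $v^i,v^j$.

Finally, $\xi^1=\nabla\chi^1=q$, and the $\C^*$-action is generated by the vector field $q-\frac12[h,q]$. As $\xi^j$ commutes with $q$,
\[
(\eta_j+1)t^j=\bil{\xi^j}{q-\tfrac12[h,q]}=\bil{\xi^j}{q}=g_2^{1j}.\qedhere
\]
\end{proof}

\subsection{The nondegeneracy condition}

Put $g_1^{ij}=\partial_ug_2^{ij}$.

\begin{prop}\label{pencil}
The entries $g_1^{ij}$ are polynomials in $t^1,\ldots,t^r$, and $\det g_1$ is a nonzero constant. The metrics $g_1,g_2$ form a flat pencil on $N^\circ$.
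\end{prop}

\begin{proof}
Both $g_2^{ij}$ and $\Gamma^{ij}$ are polynomial on $Q$, of degree $\eta_i+\eta_j<2m$. So they are at most linear in $u$, and $g_1^{ij}$ has degree $\eta_i+\eta_j-m$.

For $i,j<r$ we have $g_1^{ij}=\partial_uA^{ij}+B^{ij}F_u$, which is free of $y,z$ by Lemma \ref{shape}(a). The entry $g_1^{ir}$ has degree at most $\eta_r-1$, which is less than $\deg y$ and $\deg z$. This proves the first claim.

By \eqref{num}, $\det g_1$ has degree zero, so it is constant. We have $g_2=g_2|_{u=0}+ug_1$, and the entries of $g_2|_{u=0}$ have positive degree. Therefore $g_1(q_0)=g_2(q_0)$. This matrix is invertible by \eqref{det} and Lemma \ref{shape}(c).

On $N^\circ$ the functions $y,z$ do not depend on $u$, so $g_2^{ij}$ and $\Gamma^{ij}_k$ remain at most linear in $u$ in the coordinates $t^1,\ldots,t^r$. The translation $u\mapsto u+\lambda$ thus carries the pair $(g_2,\Gamma)$ to $(g_2+\lambda g_1,\Gamma+\lambda\partial_u\Gamma)$. By Proposition \ref{flat}, this pair satisfies \eqref{LC} and \eqref{curv} for every $\lambda$. The top coefficients in $\lambda$ show that $(g_1,\partial_u\Gamma)$ satisfies them too.
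\end{proof}

\section{Algebraic Frobenius manifold}

\subsection{Types $D_4$ and $E_r$}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
d_i=\frac{\eta_i+1}{m},\qquad d=1-\frac2m=\frac{\kappa-1}{\kappa+1},\qquad \tau=\frac{t^1}{m}.
\]
By Proposition \ref{flat}, the vector fields of Theorem \ref{dub} are $E=\sum_id_it^i\partial_{t^i}$ and $\un=\partial_u$. The degree of $g_2^{ij}$ gives
\[
(\Lie_Eg_2)^{ij}=\Big(\frac{\eta_i+\eta_j}{m}-d_i-d_j\Big)g_2^{ij}=(d-1)g_2^{ij}.
\]
The other conditions in \eqref{hyp} hold because $d_{r-1}=1$ and $g_2$ is linear in $u$.

\emph{Flat coordinates.} By Proposition \ref{pencil}, $g_1$ comes from a flat, everywhere invertible, polynomial metric on $\C^r$. Let $s^i$ be the germ at $0$ of the flat function with $s^i(0)=0$ and $ds^i(0)=dt^i$. The $\C^*$-action multiplies $g_1$ by constants. So, by uniqueness, $s^i$ is homogeneous of degree $\eta_i+1$. All weights are positive, so $s^i$ is $t^i$ plus a polynomial in coordinates of lower degree. Hence the $s^i$ are global polynomial coordinates on $\C^r$, in which
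\[
\un=\partial_{s^{r-1}},\qquad E=\sum_id_is^i\partial_{s^i}.
\]
Thus $\frac{d-1}{2}+\nabla_1E$ has the nonzero eigenvalues $\eta_i/m$. Theorem \ref{dub} now gives the Frobenius structure, with the stated charge and degrees.

\emph{The potential.} Since $3-d>2$ and $0<d_i\le1$, we can add a quadratic polynomial to $\FF$ so that \eqref{quasi} holds. Let $G_{ab}$ be the entries of $g_2$ in the coordinates $s^i$, with indices lowered by $g_1$. They are polynomial functions on $N$, and
\[
G_{ab}=E(\partial_a\partial_b\FF)=(3-d-d_a-d_b)\,\partial_a\partial_b\FF.
\]
Two applications of Euler's identity give
\begin{equation}\label{pot}
\FF=\sum_{a,b=1}^r\frac{d_ad_b\,s^as^b\,G_{ab}}{(3-d)(3-d-d_a)(3-d-d_a-d_b)}.
\end{equation}
So $\FF$ is a polynomial function on the double cover $N$, and is algebraic in the $s^i$. If it were rational, every $g_2^{ij}$ would be rational in $t^1,\ldots,t^r$. By Lemma \ref{AB} the same would hold for $F|_N$, contrary to Lemma \ref{shape}(b).
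\end{proof}

\subsection{Type $D_r$ with $r\geq6$}\label{typeD}

Here $y$ has degree $2$ and $x$ has degree $r-2>2$. As a result, $u$ enters the equations of $N$.

\begin{proof}[Proof of Theorem \ref{false}]
The polynomial $F_u$ has degree two, so $F_u=cy+c't^1$, and $c\neq0$ by Theorem \ref{BS}(b). The coordinate $z$ is the only one of odd degree, and $\deg z=\nu/2$. So it occurs in $F$ only through $z^2$, and $F_{yz}=0$.

Let $D=\partial/\partial t^{r-1}$ in the chart $t^1,\ldots,t^r$ of the given open set. Applying $D$ to the equation $F_y=0$ gives $c+F_{yy}\,Dy=0$, so $Dy$ vanishes nowhere. Since $F_y=F_z=0$ on $N$,
\[
DF=cy+c't^1,\qquad D^2F=c\,Dy\neq0.
\]
Choose $i,j$ with $B^{ij}\neq0$ in Lemma \ref{AB}. Then
\[
(\Lie_D^2g_2)^{ij}=D^2g_2^{ij}=B^{ij}D^2F
\]
is not identically zero. But the unity and the intersection form of any Frobenius manifold satisfy $\Lie_\un^2g_2=0$.
\end{proof}

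\section{Conclusions and remarks}

Theorems \ref{main} and \ref{false} decide every case of the main theorem of \cite{Din11}. In type $D_r$, $r\ge6$, the argument given there breaks at the start of its Section 6. The metric is linear in $u$ on $Q$, but it does not remain so once $y$ is eliminated. Exchanging $x$ and $y$ does not help, since $\det g_1$ then has the negative degree $8-2r$ and vanishes.

There is an independent sign of this failure. For even $r\geq6$, the numbers $\exp(2\pi\sqrt{-1}\,\eta_j/m)$, $1\le j\le r$, have the irrational sum $-2\cos\frac{\pi}{r-2}$. So they are not the eigenvalues of any element of the Weyl group. This agrees with the classification of nilpotent elements of semisimple type \cite{EKV}, as listed in \cite{Din21}, in which the subregular orbit of $D_r$ appears only for $r=4$.

Theorem \ref{false} concerns the unity and intersection form specified in \cite{Din11}, and we make no claim about other choices. Some such specification is needed, because the charge and degrees alone can always be realized. In every type of the table there is an involution $i\mapsto i^*$ of $\{1,\ldots,r\}$ with $\eta_i+\eta_{i^*}=m$ and $1^*=r-1$. The cubic
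\[
\tfrac12u^2t^1+\tfrac12u\sum_{i\neq1,r-1}t^it^{i^*}
\]
is then a Frobenius potential in the coordinates $t^1,\ldots,t^r$ of $N$, with the stated charge and degrees. It is not semisimple and has nothing to do with the $W$-algebra.

\end{document}
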